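\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal double phase]{The exact range of local boundedness and H\"older regularity for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weak solutions to nonlocal double phase problems with the energy
\[
\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|v(x)-v(y)|^q}{|x-y|^{n+tq}}\,dxdy,
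\]
where $s,t\in(0,1)$, $1<p\le q$, and $a\ge0$ is bounded and of class $C^{0,\alpha}$ (merely measurable if $\alpha=0$). We find a necessary and sufficient condition on $n,s,t,p,q,\alpha$, borderline cases included, for all weak solutions to be locally bounded. It is strictly weaker than the known condition $q\le np/(n-sp)$. For $s\le t$ and $\alpha>0$ we also determine exactly when all weak solutions are H\"older continuous, with no boundedness assumed a priori.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the interior regularity of weak solutions to
\begin{equation}\label{eq}
\begin{aligned}
&\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K_{sp}(x,y)\,dy\\
&\quad+\mathrm{P.V.}\int_{\R^n}a(x,y)|u(x)-u(y)|^{q-2}(u(x)-u(y))K_{tq}(x,y)\,dy=0\quad\text{in }\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain and the modulating coefficient $a\ge0$ may vanish. We speak of the \emph{model equation} when $K_{sp}=|x-y|^{-n-sp}$ and $K_{tq}=|x-y|^{-n-tq}$.

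For $a\equiv0$, local boundedness and H\"older continuity are due to Di Castro, Kuusi and Palatucci \cite{DKP}; see also \cite{CCV,Coz}. The local counterpart of \eqref{eq} is the equation $\operatorname{div}(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=0$, whose bounded solutions are H\"older continuous if $a\in C^{0,\alpha}$ and $q\le p+\alpha$ \cite{BCM,CM}. For local functionals with general $(p,q)$-growth, Hirsch and Sch\"affner \cite{HS} proved local boundedness of minimizers when
\begin{equation}\label{HS}
\frac1p-\frac1q\le\frac1{n-1},
\end{equation}
building on an idea of Bella and Sch\"affner \cite{BS}. This is optimal by the examples of Giaquinta and Marcellini \cite{Gia,Mar}.

The study of \eqref{eq} began with De Filippis and Palatucci \cite{DP}. For $s\le t$, Byun, Ok and Song \cite{BOS} proved that
\begin{equation}\label{known}
\begin{aligned}
q\le \tfrac{np}{n-sp}\ \text{ or }\ sp\ge n\quad&\Longrightarrow\quad u\in L^\infty_\loc(\Omega),\\
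u\in L^\infty_\loc(\Omega),\ \ a\in C^{0,\alpha},\ \ tq\le sp+\alpha\quad&\Longrightarrow\quad u\in C^{0,\gamma}_\loc(\Omega).
\end{aligned}
\end{equation}
Later work treats higher regularity \cite{BKK,FZgrad} and Harnack estimates \cite{FZweak,FZ}. To our knowledge the range of exponents in the first line of \eqref{known} has not been enlarged; it is still the standing assumption in \cite{FZ}. As for the second line, Balci \cite{Bal} showed that a Lavrentiev gap can occur if $sp<n$ and $tq>sp+\alpha$.

Here we find the exact range for both properties. The obstruction to boundedness is a chain of about $\delta^{-d}$ balls of radius $\delta$, spaced $\delta^d$ apart along a segment that leaves $\Omega$, where $d\in[0,1]$. A function of height $M$ on such a chain has $W^{s,p}$-energy $M^p\delta^{n-sp-d}$ and $L^{q-1}$-mass $M^{q-1}\delta^{n-d}$, and both must be small. On the other hand, the $q$-phase can carry the value $M$ from the exterior along the whole chain if $M^{q-p}\delta^{\Theta(d)}$ is large, where
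\[
\Theta(d)\coloneqq n+sp+\alpha-d\,\big(n-(1-t)q\big).
\]
We show that unbounded solutions exist precisely when these requirements are compatible. The value $d=1$ gives a tube, as in the local examples. Disconnected chains, $d<1$, are a nonlocal effect and are sometimes the only obstruction.

As in \cite{BS,HS}, the positive result uses a radial function adapted to the solution. Estimates on single spheres do not suffice here, since jumps of every length cross a given sphere. We select spheres near which all dyadic level sets are thin at all scales, and compare the error in the Caccioppoli estimate pointwise with the energy density. Two further ideas are borrowed: the radial function is subtracted rather than multiplied, as in \cite{CCV}, and the interaction between a level set and its complement is retained, as in \cite{CCV,Coz}.

\subsection{Assumptions and main results}
Throughout, $s,t\in(0,1)$, $1<p\le q<\infty$ and $\alpha\in[0,1]$. The functions $K_{sp},K_{tq},a$ are measurable and symmetric, and for some $\Lambda\ge1$
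\begin{gather}
\Lambda^{-1}\le|x-y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad\Lambda^{-1}\le|x-y|^{n+tq}K_{tq}(x,y)\le\Lambda,\label{ker}\\
0\le a\le\|a\|_{L^\infty}<\infty,\qquad|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\alpha(|x_1-x_2|+|y_1-y_2|)^\alpha.\label{coef}
\end{gather}
For $\alpha=0$, \eqref{coef} only says that $a$ is nonnegative and bounded. The energy space $\A(\Omega)$ and the tail spaces are recalled in Section~\ref{sec.pre}. Let $\Phi_r(\tau)\coloneqq|\tau|^{r-2}\tau$. A function $u\in\A(\Omega)$ is a weak subsolution to \eqref{eq} if
\begin{equation}\label{weak}
\int_{\R^n}\int_{\R^n}\big[\Phi_p(u(x)-u(y))K_{sp}+a\,\Phi_q(u(x)-u(y))K_{tq}\big](\varphi(x)-\varphi(y))\,dxdy\le0
\end{equation}
for all nonnegative $\varphi\in\A(\Omega)$ vanishing outside $\Omega$. It is a weak solution if $u$ and $-u$ are weak subsolutions.

The condition that governs boundedness is
\begin{equation}\label{sharp}
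(q-p)\min\left\{\frac{n-sp-d}{p},\frac{n-d}{q-1}\right\}\le\Theta(d)\qquad\text{for all }d\in[0,1].
\end{equation}
It always holds at $d=0$. Thus it needs to be checked only at $d=1$ and at the point of $(0,1)$, if any, where the two entries of the minimum cross.

\begin{theorem}\label{thm.bdd}
\leavevmode
\begin{itemize}
\item[(i)] Assume \eqref{ker}, \eqref{coef} and \eqref{sharp}. Then every weak subsolution $u\in\A(\Omega)\cap L^{p-1}_{sp}(\R^n)\cap L^{q-1}_{tq}(\R^n)$ to \eqref{eq} is locally bounded from above in $\Omega$. In particular, weak solutions in this class are locally bounded.
\item[(ii)] If \eqref{sharp} fails, there are a coefficient $a$ satisfying \eqref{coef} and a nonnegative, compactly supported weak solution $u\in\A(B_1)\cap L^{q-1}(\R^n)$ to the model equation in $B_1$ which is essentially unbounded in every neighborhood of the origin.
\end{itemize}
\end{theorem}

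For $s\le t$, the tail condition in (i) follows from the condition $u\in L^{q-1}_{sp}(\R^n)$ used in \cite{BOS}, and the solution in (ii) satisfies the latter. Our second result is stated in that class.

\begin{theorem}\label{thm.hol}
Let $s\le t$ and $\alpha\in(0,1]$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $\Omega$ and all $K_{sp},K_{tq},a$ satisfying \eqref{ker}--\eqref{coef}, every weak solution $u\in\A(\Omega)\cap L^{q-1}_{sp}(\R^n)$ to \eqref{eq} has a continuous representative in $\Omega$.
\item[(b)] Every such solution belongs to $C^{0,\gamma}_\loc(\Omega)$, with $\gamma\in(0,1)$ depending only on $n$, $s$, $t$, $p$, $q$, $\Lambda$, $\|a\|_{L^\infty}$, $\alpha$ and $[a]_\alpha$.
\item[(c)] Either $sp>n$, or $tq\le sp+\alpha$ and at least one of the following inequalities holds:
\begin{equation}\label{two}
\frac1p-\frac1q\le\frac{1+s-t+\alpha/q}{n-1},\qquad\quad\frac{q-p}{q-1}\le\frac{sp+\alpha+(1-t)q}{n-1}.
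\end{equation}
\end{itemize}
\end{theorem}

The passage from boundedness to H\"older continuity in Theorem~\ref{thm.hol} is the result of \cite{BOS}. The necessity of $tq\le sp+\alpha$ for $sp<n$ is essentially contained in \cite{Bal}; we include a short proof that also covers $sp=n$. The new content is the exact range \eqref{sharp}, \eqref{two}.

\begin{remark}
The inequalities \eqref{two} are the two alternatives in \eqref{sharp} at $d=1$.
\begin{enumerate}
\item The first inequality in \eqref{two}, together with $q(n-sp)\le(2n+\alpha)p$, implies \eqref{sharp}. This strictly contains the range $\frac1p-\frac1q\le\frac sn$ of \eqref{known}. For $s=t$ and $\alpha=0$ that inequality is \eqref{HS}, whatever the value of $s$.
\item The second inequality in \eqref{two} implies \eqref{sharp} by itself. Hence solutions are locally bounded whenever $sp+\alpha+(1-t)q\ge n-1$, in particular for $sp\ge n-1$ and for all large $q$. In the plane, $tq\le sp+\alpha$ alone gives H\"older continuity.
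\item Let $p=2$, $q=3$, $s=t=\frac12$ and $\alpha=1$. Then \eqref{known} gives H\"older continuity for $n\le3$. Theorem~\ref{thm.hol} gives it for $n\le9$, and there are unbounded solutions for $n\ge10$.
\item For $n=2$, $p=\frac65$, $q=6$, $s=\frac23$, $t=0.99$ and $\alpha=0$, the inequality in \eqref{sharp} holds at $d=1$, where it reads $0.8\le0.86$. It fails at $d=0.95$, where the two sides are $1$ and $0.957$.
\end{enumerate}
\end{remark}

Section~\ref{sec.pre} fixes notation and collects auxiliary inequalities, and Section~\ref{sec.min} records a comparison lemma for minimizers. The two parts of Theorem~\ref{thm.bdd} are proved in Sections~\ref{sec.bdd} and~\ref{sec.unb}, and Theorem~\ref{thm.hol} is proved in Section~\ref{sec.hol}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
The letter $c$ stands for positive constants that may change at each occurrence. Balls without a specified center are centered at the origin, $(v)_B$ is the mean of $v$ over $B$, and $[v]_{s,p;S}$ is the Gagliardo seminorm on $S$. We abbreviate
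\[
m\coloneqq q-1,\qquad\mu\coloneqq(1-t)q.
\]
Following \cite{BOS}, we put
\[
H(x,y,\tau)\coloneqq\frac{\tau^p}{|x-y|^{sp}}+a(x,y)\frac{\tau^q}{|x-y|^{tq}},\qquad
\varrho(v;S)\coloneqq\int_S\int_SH(x,y,|v(x)-v(y)|)\frac{dxdy}{|x-y|^n}.
\]
The space $\A(\Omega)$ consists of the measurable $v:\R^n\to\R$ such that $v|_\Omega\in L^p(\Omega)$ and the last integrand is integrable over $\R^{2n}\setminus(\R^n\setminus\Omega)^2$. For $r,\sigma>0$, we write $v\in L^r_\sigma(\R^n)$ if $\int_{\R^n}|v|^r(1+|x|)^{-n-\sigma}dx<\infty$.

\subsection{Inequalities}
For $0<b<\min\{n,p\}$ and $p^*\coloneqq np/(n-b)$, the fractional Sobolev--Poincar\'e inequality (see \cite[Section 2.2]{BOS}) states that on every ball $B$
\begin{equation}\label{SP}
\|v-(v)_B\|_{L^{p^*}(B)}\le c(n,p,b)\,[v]_{b/p,p;B}.
\end{equation}
We use it to find spheres near which a given set is thin at every scale.

\begin{lemma}\label{lem.spheres}
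Let $0<b<\min\{n-1,p\}$ and $\tau>0$, and let $w\in W^{b/p,p}(\R^n)$ be equal to $1$ on a measurable set $D$. There is an open set $\mathcal N\subset\R$ with $|\mathcal N|\le\tau$ such that, whenever $|z|\notin\mathcal N$ and $\ell>0$,
\[
|D\cap B_\ell(z)|\le c(n,p,b)\min\left\{\Big(\frac\ell\tau\,[w]^p_{b/p,p;\R^n}\Big)^{\frac n{n-b}},\ \frac\ell\tau\,|D|\right\}.
\]
\end{lemma}

\begin{proof}
Let $0\le f\in L^1(\R^n)$. We apply the weak $(1,1)$ maximal inequality to the image of the measure $f\,dx$ under $x\mapsto|x|$. It shows that, for $|z|$ outside an open set of measure at most $\tau/2$,
\[
\int_{B_\ell(z)}f\,dx\le\int_{\{||x|-|z||<\ell\}}f\,dx\le\frac{c\,\ell}\tau\|f\|_{L^1}\qquad\text{for all }\ell>0.
\]
The choice $f=\chi_D$ gives the second bound. Next take $f(x)=\int_{\R^n}|w(x)-w(y)|^p|x-y|^{-n-b}dy$ and put $X\coloneqq\|f\|_{L^1}/\tau$. By \eqref{SP},
\[
\|w-(w)_{B_\ell(z)}\|_{L^{p^*}(B_\ell(z))}\le c(X\ell)^{\frac1p},\qquad|(w)_{B_\ell(z)}-(w)_{B_{2\ell}(z)}|\le cX^{\frac1p}\ell^{\frac{1+b-n}p}.
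\]
Since $1+b<n$ and $(w)_{B_R(z)}\to0$ as $R\to\infty$, summation over the radii $2^i\ell$ gives $|(w)_{B_\ell(z)}|\le cX^{1/p}\ell^{(1+b-n)/p}$. Hence $\|w\|_{L^{p^*}(B_\ell(z))}\le c(X\ell)^{1/p}$, and the first bound follows.
\end{proof}

Given $b\in(0,n-1)$, we put $\theta\coloneqq\frac{n-1-b}{n-1}$, and we call $(\lambda_1,\lambda_2)\in[0,\infty)^2$ \emph{admissible} if
\begin{equation}\label{adm}
\lambda_1(n-b-d)+\lambda_2(n-d)\le n+b+\alpha-d(n-\mu)\qquad\text{for all }d\in[0,1].
\end{equation}
It is enough to check this at $d=0$ and $d=1$. The next lemma is the form in which \eqref{sharp} will be used.

\begin{lemma}\label{lem.exp}
Assume \eqref{sharp}. There is $b\in(0,n-1)$ with $b\le sp$ for which one of the following holds:
\begin{itemize}
\item[(I)] some admissible pair satisfies $\lambda_1>0$ and $\lambda_1p+\lambda_2m\ge q-p$;
\item[(II)] $m\theta>p$, the pair $(0,\frac{q-p}m)$ is admissible, and some admissible pair satisfies $\lambda_1>0$ and $\lambda_1m\theta+\lambda_2m\ge q-p$.
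\end{itemize}
\end{lemma}

\begin{proof}
If $sp<n-1$, let $b=sp$. By \eqref{sharp}, the segment
\[
\Big\{\Big((q-p)\tfrac{n-b-d}p-\Theta(d),\ (q-p)\tfrac{n-d}m-\Theta(d)\Big):d\in[0,1]\Big\}
\]
misses the open positive quadrant. Separating these two convex sets, we find $\lambda\in[0,1]$ such that $(\lambda\frac{q-p}p,(1-\lambda)\frac{q-p}m)$ is admissible. If $sp\ge n-1$, choose $b\in(0,n-1)$ with $b\ge(n-1)\frac{q-p}m$, which is possible as $q-p<m$. Then $(0,\frac{q-p}m)$ is admissible.

In both cases we have an admissible pair with $\lambda_1p+\lambda_2m=q-p$. If $\lambda_1>0$, then (I) holds. If $p=q$, then (I) holds with $(\tau,0)$ for small $\tau>0$, because the right-hand side of \eqref{adm} is positive.

In the remaining case the pair is $(0,\lambda_2)$ with $0<\lambda_2=\frac{q-p}m<1$, so \eqref{adm} is strict at $d=0$. Replacing the pair by $(\tau,\lambda_2-\theta\tau)$ does not change \eqref{adm} at $d=1$. Thus the new pair is admissible for small $\tau>0$. It gives (I) if $m\theta\le p$, and (II) otherwise.
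\end{proof}

Finally, we need the usual iteration lemma, with its rate.

\begin{lemma}\label{lem.iter}
Let $y_i\ge0$ satisfy $y_{i+1}\le c_0C^iy_i^{1+\beta}$, where $c_0,C\ge1$ and $\beta>0$. If $y_0$ is small in terms of $c_0,C,\beta$, then $y_i\le2^{-(1+\beta)^i}$ for all $i$.
\end{lemma}

\begin{proof}
The numbers $X_i\coloneqq c_0^{1/\beta}C^{i/\beta+1/\beta^2}y_i\ge y_i$ satisfy $X_{i+1}\le X_i^{1+\beta}$.
\end{proof}

\section{Existence and comparison of minimizers}\label{sec.min}

Our examples are minimizers of
\[
\E(v)\coloneqq\int_{\R^n}\int_{\R^n}\frac1p\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}+\frac{a(x,y)}q\frac{|v(x)-v(y)|^q}{|x-y|^{n+tq}}\,dxdy.
\]
We note that $\E(\sup_iv_i)\le\sum_i\E(v_i)$ whenever the supremum is finite, and that the same holds for $[\,\cdot\,]^p_{s,p;\R^n}$.

\begin{lemma}\label{lem.min}
Let $g\in L^p(\R^n)$ and $\E(g)<\infty$. Then $\E$ has a minimizer $u$ among the functions in $L^p(\R^n)$ that equal $g$ outside $\Omega$, and $u\in\A(\Omega)$ is a weak solution to the model equation. If $\psi|_\Omega\in L^p(\Omega)$ and $\E(\psi)<\infty$, then
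\begin{align}
\psi\le g\ \text{ in }\R^n\setminus\Omega\quad&\Longrightarrow\quad\E(\min\{u,\psi\})\le\E(\psi),\label{cmin}\\
\psi\ge g\ \text{ in }\R^n\setminus\Omega\quad&\Longrightarrow\quad\E(\max\{u,\psi\})\le\E(\psi).\label{cmax}
\end{align}
In particular, $\inf g\le u\le\sup g$.
\end{lemma}

\begin{proof}
Existence is obtained as in \cite[Section 3]{BOS}. For a minimizing sequence $v_k$, the functions $v_k-g$ vanish outside $\Omega$ and are bounded in $W^{s,p}(\R^n)$. A subsequence converges in $L^p$ and a.e. by \cite[Theorem 7.1]{DPV}, and Fatou's lemma applies. Differentiating $\tau\mapsto\E(u+\tau\varphi)$ gives the equation.

As the integrand is a convex function of $v(x)-v(y)$, we have
\[
\E(\max\{u,\psi\})+\E(\min\{u,\psi\})\le\E(u)+\E(\psi).
\]
In \eqref{cmin} the function $\max\{u,\psi\}$ is a competitor for $u$, and in \eqref{cmax} the function $\min\{u,\psi\}$ is. This proves both implications. The last assertion follows by taking $\psi$ constant.
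\end{proof}

\section{Caccioppoli estimates and local boundedness}\label{sec.bdd}

In this section $u$ is as in Theorem~\ref{thm.bdd}(i), and $b$ and $\theta$ are given by Lemma~\ref{lem.exp}. After a translation and a dilation, which preserve the form of the assumptions, we may suppose that $B_2\Subset\Omega$. It then suffices to bound $u$ from above in $B_1$. Constants may depend on the structural data and on
\begin{equation}\label{tail}
T\coloneqq\sup_{x\in B_2}\int_{\R^n}\frac{u_+^{p-1}(y)}{(1+|y|)^{n+sp}}+a(x,y)\frac{u_+^{q-1}(y)}{(1+|y|)^{n+tq}}\,dy<\infty.
\end{equation}
For $k>0$ and $1\le\rho\le2$ we write
\[
A_k\coloneqq\{u>k\},\qquad u_k\coloneqq\min\{(u-k)_+,k\},\qquad E(k,\rho)\coloneqq\varrho(u_k;B_\rho).
\]
Fix $k_*\ge1$ with $|A_{k_*}\cap B_2|\le\frac12|B_1|$. For $k\ge k_*$, the function $u_k/k$ vanishes on at least half of $B_\rho$ and equals $1$ on $A_{2k}$. Since $b\le sp$, \eqref{SP} gives
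\begin{equation}\label{vol}
|A_{2k}\cap B_\rho|^{1-\frac bn}\le ck^{-p}E(k,\rho).
\end{equation}

\subsection{Caccioppoli estimate}
The feature of the following estimate is that the $q$-phase enters only through short jumps inside a level set, along which $\eta$ changes.

\begin{lemma}\label{lem.cacc}
Let $k>0$, $\varepsilon\in(0,1)$, $L\ge1$ and $1\le\rho<\rho'\le2$. Let $\eta:\R^n\to[0,1]$ be $L$-Lipschitz, with $\eta=0$ in $B_\rho$ and $\eta=1$ outside $B_{\rho'}$. For $j\ge0$ let $k_j\coloneqq2^jk$, $L_j\coloneqq2^{\varepsilon j}L$, $0<r_j\le1/(4L_j)$, and
\[
S_j\coloneqq A_{k_j}\cap B_{\rho'},\qquad P_j(x)\coloneqq\{y\in A_{k_j}\cap B_{r_j}(x):\eta(y)\ne\eta(x)\}.
\]
Then, with $c$ depending also on $\varepsilon$,
\begin{equation}\label{cacc}
E(k,\rho)\le c\sum_{j=0}^\infty2^{-j}\left[\frac{k_j+k_j^p}{r_j^{n+q}}\,|S_j|+L_j^qk_j^q\int_{S_j}\int_{P_j(x)}\frac{a(x,y)}{|x-y|^{n-\mu}}\,dydx\right].
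\end{equation}
\end{lemma}

\begin{proof}
Let $G(\tau)\coloneqq1-(k/\tau)^\varepsilon$ for $\tau>k$ and $G(\tau)\coloneqq0$ otherwise, and put $\varphi\coloneqq(G(u)-\eta)_+$. Then $0\le\varphi\le1$, $\varphi=0$ outside $B_{\rho'}$, and
\[
|\varphi(x)-\varphi(y)|\le k^{-1}|u(x)-u(y)|+|\eta(x)-\eta(y)|.
\]
So $\varphi\in\A(\Omega)$ may be used in \eqref{weak}. In $B_\rho$ we have $\varphi=G(u)$, and $G'\ge\varepsilon/(4k)$ on $(k,2k)$. Hence the integral over $B_\rho\times B_\rho$ in \eqref{weak} is at least $E(k,\rho)/(ck)$. Up to exchanging $x$ and $y$, the integrand is negative only on
\[
\mathcal B\coloneqq\{(x,y):u(x)<u(y),\ \varphi(x)>\varphi(y)\}.
\]
Therefore
\begin{equation}\label{neg}
E(k,\rho)\le ck\iint_{\mathcal B}\left[\frac{(u(y)-u(x))^{p-1}}{|x-y|^{n+sp}}+a(x,y)\frac{(u(y)-u(x))^{q-1}}{|x-y|^{n+tq}}\right](\varphi(x)-\varphi(y))\,dxdy.
\end{equation}
Let $(x,y)\in\mathcal B$. As $\varphi(x)>0$, we have $x\in B_{\rho'}$ and $k_j<u(x)\le k_{j+1}$ for some $j\ge0$. Since $\varphi(y)\ge G(u(y))-\eta(y)$,
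\begin{equation}\label{split}
\big[\varphi(x)-\varphi(y)\big]+\big[G(u(y))-G(u(x))\big]\le\eta(y)-\eta(x)\le L|x-y|,
\end{equation}
and both brackets are positive.

If $|x-y|\ge r_j$, we use $\varphi\le1$, $u(y)-u(x)\le u_+(y)$ and $1+|y|\le4|x-y|/r_j$. For fixed $j$, these pairs contribute at most $ck\,r_j^{-n-q}T|S_j|$ to \eqref{neg}.

If $|x-y|<r_j$, then $y\in P_j(x)$, and \eqref{split} gives
\[
1-\Big(\frac{u(x)}{u(y)}\Big)^\varepsilon\le\Big(\frac{u(x)}k\Big)^\varepsilon L|x-y|\le2L_j|x-y|\le\frac12.
\]
Thus $u(y)-u(x)\le ck_jL_j|x-y|$, while $\varphi(x)-\varphi(y)\le L_j|x-y|$. For fixed $j$, these pairs contribute at most
\[
ck\,k_j^{p-1}L_j^p|S_j|+ck\,k_j^{q-1}L_j^q\int_{S_j}\int_{P_j(x)}\frac{a(x,y)}{|x-y|^{n-\mu}}\,dydx.
\]
Since $k=2^{-j}k_j$ and $L_j^p\le r_j^{-n-q}$, summing over $j$ gives \eqref{cacc}.
\end{proof}

\subsection{Decay of the truncated energies}
We now choose $\eta$ according to $u$. Let
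\[
\beta\coloneqq\frac b{n(n+q+1)}.
\]
Since $b<n$ and $b<q$, we have $\beta\le\frac1{2n}$.

\begin{lemma}\label{lem.decay}
Let $(\lambda_1,\lambda_2)$ be admissible and let $\pi\ge p$ satisfy $\lambda_1\pi+\lambda_2m\ge q-p$. There are $c,N\ge1$ with the following property. Suppose that $1\le\rho<\sigma\le2$, $k\ge8k_*$, $Y,Z\in(0,1]$, and
\begin{equation}\label{hyp}
E(h,\sigma)\le Yh^{p-\pi}\quad\text{for all }h\ge k/8,\qquad\int_{A_{k/2}\cap B_2}u^m\,dx\le Z.
\end{equation}
Then, with $\kappa\coloneqq Yk^{-\pi}$ and $V\coloneqq Zk^{-m}$,
\begin{align}
k^{-p}E(k,\rho)&\le c(\sigma-\rho)^{-N}\big(\kappa^{1+\beta}+Y^{\lambda_1}\kappa\big),\label{dec1}\\
k^{-p}E(k,\rho)&\le c(\sigma-\rho)^{-N}\big(\kappa^{1+\beta}+V^\theta\big)\qquad\text{if }m\theta\ge p.\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
We set
\[
N\coloneqq2n+2p+q+2+(p+1)\lambda_1+\lambda_2,\qquad\varepsilon\coloneqq\frac1{2N},\qquad L\coloneqq\frac8{\sigma-\rho},
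\]
and $\rho_i\coloneqq\rho+2i/L$ for $i=1,2,3$. We use the notation of Lemma~\ref{lem.cacc} with $\rho'=\rho_1$ and
\[
\kappa_j\coloneqq Yk_j^{-\pi},\qquad V_j\coloneqq Zk_j^{-m},\qquad r_j\coloneqq\frac{\kappa_j^\beta}{4L_j}.
\]
We may assume that $L^N\kappa\le c_1$ for a small constant $c_1$ fixed below. Indeed, otherwise \eqref{hyp} gives $k^{-p}E(k,\rho)\le\kappa\le c_1^{-1}L^N\kappa^{1+\beta}$. As $L_j^N=2^{j/2}L^N$ and $\kappa_j\le2^{-j}\kappa$, we then have
\begin{equation}\label{small}
L_j^N\kappa_j\le c_1\qquad\text{for all }j\ge0.
\end{equation}

\textit{Step 1: Choice of $\eta$.}
Let $D_j\coloneqq A_{k_j/2}\cap B_{\rho_2}$. By \eqref{hyp} and \eqref{vol},
\begin{equation}\label{meas}
|D_j|\le cV_j,\qquad|A_{k_j/4}\cap B_\sigma|\le c\kappa_j^{\frac n{n-b}}.
\end{equation}
Take an $L$-Lipschitz function $\zeta:\R^n\to[0,1]$ with $\zeta=1$ in $B_{\rho_2}$ and $\zeta=0$ outside $B_{\rho_3}$. The function $w_j\coloneqq4\zeta u_{k_j/4}/k_j$ equals $1$ on $D_j$, and
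\[
[w_j]^p_{b/p,p;\R^n}\le ck_j^{-p}E(k_j/4,\sigma)+cL^p|A_{k_j/4}\cap B_\sigma|\le cL^p\kappa_j.
\]
Let $\mathcal N_j$ be the set given by Lemma~\ref{lem.spheres} for $w_j$, $D_j$ and $\tau_j\coloneqq(1-2^{-\varepsilon})/L_j$. Since $\sum_j\tau_j=1/L$, the compact set $\Sigma\coloneqq[\rho,\rho_1]\setminus\bigcup_j\mathcal N_j$ has measure at least $1/L$. Therefore
\[
\eta(x)\coloneqq\frac{|\Sigma\cap[0,|x|]|}{|\Sigma|}
\]
meets the requirements of Lemma~\ref{lem.cacc}.

Now fix $j$. By Lemma~\ref{lem.spheres} there is $c_2\ge1$, independent of $j$ and $c_1$, such that with
\[
\hat\kappa\coloneqq c_2L_j^{p+1}\kappa_j,\qquad\hat V\coloneqq c_2L_jV_j,\qquad\delta(\ell)\coloneqq\min\big\{(\hat\kappa\ell)^{\frac1{n-b}},(\hat V\ell)^{\frac1n}\big\}
\]
we have
\begin{equation}\label{thin}
|D_j\cap B_{3\ell}(z)|\le\tfrac12|B_{\delta(\ell)}|\qquad\text{whenever }|z|\in\Sigma,\ \ell>0.
\end{equation}
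The function $\delta(\ell)/\ell$ is decreasing, and it equals $1$ at
\[
\ell_*\coloneqq\min\big\{\hat\kappa^{\frac1{n-1-b}},\hat V^{\frac1{n-1}}\big\}.
\]
For $c_1$ small, \eqref{small} and $\beta\le\frac1{2n}$ give $\hat\kappa\le1$ and
\[
\frac{\ell_*}{r_j}\le\frac{\hat\kappa^{1/n}}{r_j}\le4c_2^{1/n}\big(L_j^{2n+2p+2}\kappa_j\big)^{\frac1{2n}}\le1.
\]
This fixes $c_1$.

\textit{Step 2: A pointwise estimate.}
Let $\ell'_x$ be the distance from $x$ to $\{z:|z|\in\Sigma\}$. If $\eta(x)\ne\eta(y)$, the segment $[x,y]$ meets this set. Hence
\[
P_j(x)\subset D_j\cap\big(B_{r_j}(x)\setminus B_{\ell'_x}(x)\big)\qquad\text{for }x\in S_j,
\]
and we only need to consider $x\in S_j'\coloneqq\{x\in S_j:\ell'_x<r_j\}$. For such $x$ let $\ell_x\coloneqq\max\{\ell'_x,\ell_*\}\le r_j$ and
\[
g_p(x)\coloneqq\int_{B_{\rho_2}\setminus D_j}\frac{dy}{|x-y|^{n+b}},\qquad g_q(x)\coloneqq\int_{B_{\rho_2}\setminus D_j}\frac{a(x,y)}{|x-y|^{n+tq}}\,dy.
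\]
Let $\ell_x\le\ell\le2r_j$ and $\delta=\delta(\ell)$. Then $\delta\le\ell<1$ and $B_{2\ell}(x)\subset B_{\rho_2}$, and \eqref{thin} gives
\begin{equation}\label{thinx}
|D_j\cap B_{2\ell}(x)|\le\tfrac12|B_\delta|.
\end{equation}
Thus, for each $y\in B_\ell(x)$, at least half of $B_\delta(y)$ lies in $B_{2\ell}(x)\setminus D_j$. Averaging the inequality $a(x,y)\le a(x,y')+[a]_\alpha\delta^\alpha$ over $y'\in B_\delta(y)\setminus D_j$, we get
\begin{equation}\label{abound}
a(x,y)\le c\delta^\alpha+c\delta^{-n}\ell^{n+tq}g_q(x)\qquad\text{for }y\in B_\ell(x).
\end{equation}
The same observation with $y=x$ and $\ell=\ell_x$ shows that
\begin{equation}\label{gp}
\delta(\ell_x)^{-b}\le cg_p(x).
\end{equation}
Moreover, writing $\ell=\delta^d$ with $d\in[0,1]$, we deduce from \eqref{adm} and the definition of $\delta(\ell)$ that
\begin{equation}\label{key}
\ell^{\mu-n}\delta^{n+b+\alpha}\le\Big(\frac{\delta^{n-b}}\ell\Big)^{\lambda_1}\Big(\frac{\delta^n}\ell\Big)^{\lambda_2}\le\hat\kappa^{\lambda_1}\hat V^{\lambda_2}.
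\end{equation}

We split $P_j(x)$ into its part in $B_\ell(x)$ with $\ell=\ell_x$, and its parts in the annuli $B_\ell(x)\setminus B_{\ell/2}(x)$ with $\ell=2^i\ell_x\le2r_j$, $i\ge1$. The first part is empty unless $\ell_x=\ell_*=\delta(\ell_*)$. Together with \eqref{thinx}, this shows that the integral of $|x-y|^{\mu-n}$ over each part is at most $c\ell^{\mu-n}\delta(\ell)^n$. Using \eqref{abound}, \eqref{key} and $\delta(2\ell)\ge2^{1/n}\delta(\ell)$, we conclude that
\begin{equation}\label{point}
\begin{aligned}
\int_{P_j(x)}\frac{a(x,y)}{|x-y|^{n-\mu}}\,dy&\le c\sum_{\ell=2^i\ell_x\le2r_j}\big(\ell^{\mu-n}\delta(\ell)^{n+\alpha}+\ell^qg_q(x)\big)\\
&\le c\hat\kappa^{\lambda_1}\hat V^{\lambda_2}\delta(\ell_x)^{-b}+cr_j^qg_q(x).
\end{aligned}
\end{equation}

\textit{Step 3: Conclusion.}
The function $u_{k_j/2}$ equals $k_j/2$ on $S_j$ and vanishes on $B_{\rho_2}\setminus D_j$. Hence
\begin{equation}\label{dens}
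\int_{S_j'}\big(k_j^pg_p+k_j^qg_q\big)\,dx\le cE(k_j/2,\sigma)\le ck_j^p\kappa_j.
\end{equation}
By \eqref{gp}, this gives $I_j\coloneqq\int_{S_j'}\delta(\ell_x)^{-b}dx\le c\kappa_j$.

We also have $I_j\le c\hat V^\theta$. Indeed, if $\ell_*=\hat V^{1/(n-1)}$, then $I_j\le|D_j|\ell_*^{-b}\le c\hat V^\theta$ by \eqref{meas}. Otherwise $\kappa_j\le\hat\kappa\le\hat V^\theta$. Thus $I_j\le cL_j\min\{\kappa_j,V_j^\theta\}$.

The assumption on $\pi$ implies $k_j^{q-p}\kappa_j^{\lambda_1}V_j^{\lambda_2}\le Y^{\lambda_1}$. So \eqref{point} and \eqref{dens} yield
\[
L_j^qk_j^q\int_{S_j}\int_{P_j(x)}\frac{a(x,y)}{|x-y|^{n-\mu}}\,dydx\le cL_j^Nk_j^pY^{\lambda_1}\min\{\kappa_j,V_j^\theta\}+ck_j^p\kappa_j^{1+\beta}.
\]
Since $\frac n{n-b}\ge1+\beta(n+q+1)$ and $k_j\ge1$, \eqref{meas} also gives
\[
(k_j+k_j^p)\,r_j^{-n-q}|S_j|\le cL_j^Nk_j^p\kappa_j^{1+\beta}.
\]
Inserting both estimates into \eqref{cacc}, we arrive at
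\[
E(k,\rho)\le cL^N\sum_{j=0}^\infty2^{-j/2}k_j^p\big(\kappa_j^{1+\beta}+Y^{\lambda_1}\min\{\kappa_j,V_j^\theta\}\big).
\]
The sequences $\kappa_j$ and $k_j^p\kappa_j$ are nonincreasing, and so is $k_j^pV_j^\theta$ if $m\theta\ge p$. This proves \eqref{dec1} and \eqref{dec2}.
\end{proof}

\subsection{Local boundedness: Proof of Theorem~\ref{thm.bdd}(i)}
Let $\pi\coloneqq p$ in case (I) of Lemma~\ref{lem.exp}, and $\pi\coloneqq m\theta$ in case (II). Put $\sigma_i\coloneqq1+2^{-i-1}$.

\textit{Step 1: Initial decay.}
We claim that
\begin{equation}\label{init}
\lim_{k\to\infty}k^{\pi-p}E(k,\rho)=0\qquad\text{for all }\rho\in[1,2).
\end{equation}
With $p$ in place of $\pi$ this follows from dominated convergence, which settles case (I).

In case (II), suppose that \eqref{init} holds with some $\pi'\in[p,m\theta]$ in place of $\pi$. Fix $\rho<\sigma<2$. Since $u_+\in L^m(B_2)$, for every $\tau\in(0,1)$ the conditions \eqref{hyp} hold with the exponent $\pi'$ and $Y=Z=\tau$, once $k$ is large. By \eqref{dec2} for the pair $(0,\frac{q-p}m)$,
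\[
k^{-p}E(k,\rho)\le c(\sigma-\rho)^{-N}\big(\tau^{1+\beta}k^{-(1+\beta)\pi'}+\tau^\theta k^{-m\theta}\big)
\]
for large $k$, with $c$ independent of $\tau$. Thus \eqref{init} holds with $\min\{(1+\beta)\pi',m\theta\}$. After finitely many steps we reach $m\theta$.

\textit{Step 2: Integrability of every order.}
By Lemma~\ref{lem.exp}, some admissible pair satisfies $\lambda_1>0$ and $\lambda_1\pi+\lambda_2m\ge q-p$. For $h_0\ge k_*$ define
\[
h_i\coloneqq8^ih_0,\qquad Y_i\coloneqq\sup_{k\ge h_i}k^{\pi-p}E(k,\sigma_i).
\]
The sequence $Y_i$ is nonincreasing, and $Y_0\to0$ as $h_0\to\infty$ by \eqref{init}. For large $h_0$ we may therefore apply \eqref{dec1} with $Y=Y_i$, $Z=1$ and any $k\ge h_{i+1}$ (there is nothing to prove if $Y_i=0$). We obtain
\[
Y_{i+1}\le c2^{iN}Y_i^{1+\beta'},\qquad\beta'\coloneqq\min\{\beta,\lambda_1\}>0.
\]
If $h_0$ is large enough, Lemma~\ref{lem.iter} and \eqref{vol} give
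\[
|A_{2h_i}\cap B_1|^{1-\frac bn}\le c\,2^{-(1+\beta')^i}.
\]
Hence $u_+\in L^r(B_1)$ for all $r<\infty$. As the center of the ball was an arbitrary point of $\Omega$, we have $u_+\in L^r_\loc(\Omega)$, and in particular $u_+\in L^r(B_2)$, for all $r<\infty$.

\textit{Step 3: Boundedness.}
Let $h\ge k_*$, $k>0$ and $1\le\rho<\sigma\le2$. The function $u-h$ is a subsolution whose tail \eqref{tail} is at most $T$. We apply Lemma~\ref{lem.cacc} to it with $\rho'=\sigma$, $L=(\sigma-\rho)^{-1}$, $\varepsilon=\frac1{2(n+q)}$, $r_j=1/(4L_j)$ and any permitted $\eta$. The bracket in \eqref{cacc} is then at most
\[
cL_j^{n+q}(1+k_j)^q|S_j|\le c2^{j/2}L^{n+q}\int_{A_h\cap B_\sigma}(1+u)^q\,dx.
\]
Inequality \eqref{vol} holds for $u-h$ and every $k>0$, because $h\ge k_*$. By H\"older's inequality,
\[
k^p|A_{h+2k}\cap B_\rho|^{1-\frac bn}\le c(\sigma-\rho)^{-n-q}\,\|1+u_+\|^q_{L^{2nq/b}(B_2)}\,|A_h\cap B_\sigma|^{1-\frac b{2n}}.
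\]
Now let $h_i'\coloneqq h_0'+1-2^{-i}$ and $y_i\coloneqq|A_{h_i'}\cap B_{\sigma_i}|$. The choice $h=h_i'$, $k=2^{-i-2}$ gives
\[
y_{i+1}\le c_0C^iy_i^{\frac{2n-b}{2n-2b}},
\]
with $c_0$ and $C$ independent of $h_0'\ge k_*$. For large $h_0'$, Lemma~\ref{lem.iter} shows that $y_i\to0$. Thus $u\le h_0'+1$ a.e. in $B_1$. \qed

\begin{remark}
The tail assumption entered only through \eqref{tail} and $u_+\in L^{q-1}_\loc(\Omega)$. Thus the result also holds for the weighted tails used in \cite{FZ}, provided that $u\in L^{q-1}_\loc(\Omega)$. The latter is automatic in the range of exponents considered there.
\end{remark}

\section{Unbounded solutions}\label{sec.unb}

\begin{proof}[Proof of Theorem~\ref{thm.bdd}(ii)]
If \eqref{sharp} fails for $\alpha=0$, it also fails for small $\alpha>0$. So we may assume $\alpha>0$. Let \eqref{sharp} fail at $d$, and write $\Theta=\Theta(d)>0$. Then $q>p$ and $d>0$, and we can choose $\gamma>0$ such that
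\begin{equation}\label{gam}
\gamma(q-p)>\Theta,\qquad\gamma p<n-sp-d,\qquad\gamma m<n-d.
\end{equation}

\textit{Step 1: Construction.}
Let $\Omega=B_1$ and
\[
\delta_j\coloneqq4^{-j},\qquad\ell_j\coloneqq2\delta_j^d,\qquad N_j\coloneqq\lceil2/\ell_j\rceil,\qquad M_j\coloneqq\delta_j^{-\gamma}
\]
for $j\ge j_0$, where $j_0\ge2$ is so large that $\ell_{j_0}\le1$. For $0\le i\le N_j$ put $z_{j,i}\coloneqq6\delta_je_1+i\ell_je_n$ and
\[
B_{j,i}\coloneqq B_{\delta_j}(z_{j,i}),\qquad U_j\coloneqq\bigcup_iB_{2\delta_j}(z_{j,i}),\qquad W_j\coloneqq\bigcup_iB_{3\delta_j}(z_{j,i}).
\]
The balls $B_{j,i}$ are pairwise disjoint, and $B_{j,N_j}$ lies outside $\Omega$. The sets $W_j\subset B_4\cap\{3\delta_j<x_1<9\delta_j\}$ are also pairwise disjoint, and $|W_j|\le c\delta_j^{n-d}$. Set
\[
\varepsilon_j\coloneqq M_j^p\delta_j^{n-sp-d},\qquad\omega_j\coloneqq M_j^{p-q}\delta_j^{-sp}.
\]
By \eqref{gam}, both sequences decrease geometrically. Since $\Theta-sp=\alpha+(1-d)n+d\mu\ge\alpha(2-d)$, we have
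\begin{equation}\label{rj}
r_j\coloneqq\omega_j^{1/\alpha}\le\delta_j^{2-d},\qquad\text{hence}\qquad r_j^{n-1}\le\delta_j^{n-d}.
\end{equation}
Let $\zeta:\R^n\to[0,1]$ be Lipschitz, equal to $1$ in $B_1(7e_n)$ and to $0$ outside $B_2(7e_n)$. Define
\begin{align*}
\omega(x)&\coloneqq\min\Big\{1,\ \inf_j\big(\omega_j+\dist(x,W_j)^\alpha\big)\Big\},\\
a(x,y)&\coloneqq\dist\Big((x,y),\ \R^{2n}\setminus\bigcup_j(U_j\times U_j)\Big)^\alpha+\omega(x)\zeta(y)+\omega(y)\zeta(x).
\end{align*}
Then $a$ is symmetric and satisfies \eqref{coef}. Its first term couples the balls of each chain. The other two terms will force the solution to belong to $L^m$. Finally, let
\[
\psi_j(x)\coloneqq M_j\max_i\min\Big\{1,\Big(3-\frac{|x-z_{j,i}|}{\delta_j}\Big)_+\Big\},\qquad\Psi_j\coloneqq\sup_{i\ge j}\psi_i,\qquad g\coloneqq\Psi_{j_0}.
\]
We have $\psi_j=M_j$ on $U_j$ and $\psi_j=0$ outside $W_j$. So $\psi_j$ is constant on every $U_i$, and the first term of $a$ does not contribute to $\E(\psi_j)$. As $\omega\le\omega_j$ on $W_j$,
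\begin{equation}\label{en}
\E(\psi_j)\le cN_jM_j^p\delta_j^{n-sp}+c\omega_jM_j^q|W_j|\le c\varepsilon_j,\qquad\E(\Psi_j)\le c\varepsilon_j.
\end{equation}
Also, $g\in L^p(\R^n)\cap L^m(\R^n)$ by \eqref{gam}. Let $u$ be the minimizer given by Lemma~\ref{lem.min}. It is a nonnegative, compactly supported weak solution.

\textit{Step 2: $u$ is unbounded.}
Fix $j$, and let $v\coloneqq\min\{u,\psi_j\}$ and $v_i\coloneqq(v)_{B_{j,i}}$. Then $v_{N_j}=M_j$, and $\E(v)\le c\varepsilon_j$ by \eqref{cmin} and \eqref{en}. On $B_{j,i}\times B_{j,i+1}$ we have $a\ge\delta_j^\alpha$ and $|x-y|\le2\ell_j$. Jensen's inequality thus gives
\[
\delta_j^{2n+\alpha}\ell_j^{-n-tq}\sum_{i<N_j}|v_{i+1}-v_i|^q\le c\varepsilon_j.
\]
By H\"older's inequality,
\[
|M_j-v_0|^q\le cN_j^{q-1}\varepsilon_j\delta_j^{-2n-\alpha}\ell_j^{n+tq}\le cM_j^p\delta_j^{-\Theta}=c\,\delta_j^{\gamma(q-p)-\Theta}M_j^q.
\]
In view of \eqref{gam}, $(u)_{B_{j,0}}\ge v_0\ge M_j/2$ for large $j$. Since $B_{j,0}\subset B_{7\delta_j}$, the function $u$ is essentially unbounded near the origin.

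\textit{Step 3: $u\in L^m(\R^n)$.}
The function $\psi\coloneqq M_j+\Psi_{j+1}$ satisfies $\psi\ge g$. By \eqref{cmax} and \eqref{en}, $w\coloneqq\max\{u,\psi\}$ satisfies $\E(w)\le c\varepsilon_j$. For $x\in\Omega$ and $y\in B_1(7e_n)$ we have $a(x,y)\ge\omega(x)$ and $w(x)-w(y)\ge(u(x)-M_j)_+$. Therefore
\[
\int_\Omega\omega\,(u-M_j)_+^q\,dx\le c\varepsilon_j,
\]
and so
\[
|\Omega\cap\{u>2M_j\}|\le|\Omega\cap\{\omega<\omega_j\}|+\frac{c\varepsilon_j}{\omega_jM_j^q}=|\Omega\cap\{\omega<\omega_j\}|+c\delta_j^{n-d}.
\]
If $\omega(x)<\omega_j$, then $\dist(x,W_i)<r_j$ for some $i>j$. When $\delta_i\ge r_j$, the $r_j$-neighborhood of $W_i$ has measure at most $c\delta_i^{n-d}$. When $\delta_i<r_j$, it lies within distance $10r_j$ of the $x_n$-axis. By \eqref{rj},
\[
|\Omega\cap\{\omega<\omega_j\}|\le c\sum_{i>j}\delta_i^{n-d}+cr_j^{n-1}\le c\delta_j^{n-d}.
\]
Consequently $\int_\Omega u^m\,dx\le c+c\sum_jM_{j+1}^m\delta_j^{n-d}$, which is finite by \eqref{gam}. Outside $\Omega$ we have $u=g\in L^m(\R^n)$.
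\end{proof}

\section{H\"older continuity}\label{sec.hol}

In this section $s\le t$ and $\alpha\in(0,1]$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.2]{BOS}}]\label{thm.BOS}
Assume \eqref{ker}, \eqref{coef} and $tq\le sp+\alpha$. Let $u\in\A(\Omega)\cap L^{q-1}_{sp}(\R^n)$ be a locally bounded weak solution to \eqref{eq}, and let $\Omega'\Subset\Omega$ be open. Then $u\in C^{0,\gamma}_\loc(\Omega')$, where $\gamma\in(0,1)$ depends only on $n,s,t,p,q,\Lambda,\|a\|_{L^\infty},\alpha,[a]_\alpha$ and $\|u\|_{L^\infty(\Omega')}$.
\end{theorem}

Under its hypothesis on the exponents, only $d=1$ matters in \eqref{sharp}.

\begin{lemma}\label{lem.red}
If $tq\le sp+\alpha$, then \eqref{sharp} holds if and only if one of the inequalities \eqref{two} holds.
\end{lemma}

\begin{proof}
Let $\nu\coloneqq\Theta(1)=sp+\alpha+\mu$. The inequalities \eqref{two} can be rewritten as
\[
\frac{q-p}p\,(n-1-sp)\le\nu,\qquad\frac{q-p}m\,(n-1)\le\nu.
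\]
So one of them holds if \eqref{sharp} does.

Conversely, if the second holds, then $\frac{q-p}m(n-d)\le\Theta(d)$ at $d=1$ and at $d=0$, hence on $[0,1]$. Suppose now that the first holds and the second fails. Then $\nu<n-1$, so that
\[
n-\mu>1+sp,\qquad n-1-sp>\alpha+\mu.
\]
It suffices to show that $\frac{q-p}p\le n-\mu$, for then $\Theta(d)-\frac{q-p}p(n-sp-d)$ is nonincreasing in $d$. This is clear if $q-p\le1$. If $q-p>1$, then $\alpha+\mu\ge q-sp>1$, and
\[
(n-\mu)(n-1-sp)>(1+sp)(\alpha+\mu)\ge\nu\ge\frac{q-p}p\,(n-1-sp).\qedhere
\]
\end{proof}

\subsection{Discontinuous solutions}
The use of a Cantor set in the next proof follows \cite{BDS,Bal}.

\begin{proposition}\label{prop.disc}
Let $sp\le n$ and $tq>sp+\alpha$. There are a bounded domain $\Omega$, a coefficient $a$ satisfying \eqref{coef}, and a bounded, compactly supported weak solution $u\in\A(\Omega)$ to the model equation that has no continuous representative in $\Omega$.
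\end{proposition}

\begin{proof}
\textit{Step 1: Construction.}
We define families $\mathcal Q_j$ of closed cubes of side $\ell_j\coloneqq\tau^j$, starting from the single cube $Q_0=[0,1]^n$. If $sp<n$, we choose $d$ with
\[
\max\{0,n+\alpha-tq\}<d<n-sp,
\]
put $\tau\coloneqq2^{-n/d}<\frac12$, and let the children of a cube be its $2^n$ corner subcubes. If $sp=n$, we put $d\coloneqq0$ and $\tau\coloneqq\frac14$, and keep only one corner subcube. In both cases $\#\mathcal Q_j=\ell_j^{-d}$, and there is $\varepsilon>0$ with
\[
\xi\coloneqq d+tq-n-\alpha-\varepsilon(2n+\alpha)>0.
\]
Let $R_j\coloneqq\frac14(1-2\tau)\ell_j$ and $\delta_j\coloneqq\frac14R_j\ell_j^\varepsilon$. For $Q\in\mathcal Q_j$ with center $z_Q$, put $z_Q^\pm\coloneqq z_Q\pm R_je_1$. The balls $B_{R_j}(z_Q^\pm)$ lie in $Q$ and miss its children. Hence all these balls, over all generations, are pairwise disjoint.

For $\lambda\ge1$ define $B_Q^\pm\coloneqq B_{\delta_j}(z_Q^\pm)$, $U^\pm\coloneqq\bigcup_j\bigcup_{Q\in\mathcal Q_j}B_{2\delta_j}(z_Q^\pm)$ and
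\[
a(x,y)\coloneqq\lambda\dist\Big((x,y),\ \R^{2n}\setminus\big((U^+)^2\cup(U^-)^2\big)\Big)^\alpha,\qquad\Omega\coloneqq B_n\setminus\overline{B_{Q_0}^+\cup B_{Q_0}^-}.
\]

Next we choose $\phi_j:\R^n\to[0,1]$ equal to $1$ in $B_{2\delta_j}$ and to $0$ outside $B_{R_j}$. If $sp<n$, a standard cut-off function satisfies $[\phi_j]^p_{s,p;\R^n}\le c\ell_j^{n-sp}$. If $sp=n$, let
\[
J\coloneqq\log\frac{R_j}{2\delta_j}\ge\frac{1+j}c,\qquad\phi_j(x)\coloneqq\min\Big\{1,\frac1J\Big(\log\frac{R_j}{|x|}\Big)_+\Big\}.
\]
Then
\begin{align*}
\tfrac12J^p[\phi_j]^p_{s,p;\R^n}&\le\int_{2\delta_j<|x|<2R_j}\int_{|y|<|x|}\frac{\log^p(|x|/|y|)}{|x-y|^{2n}}\,dydx\\
&\quad+\int_{|x|>2R_j}\int_{|y|<R_j}\frac{\log^p(R_j/|y|)}{|x-y|^{2n}}\,dydx\le cJ,
\end{align*}
because $p>n$ and so the first inner integral equals $c|x|^{-n}$. Thus $[\phi_j]^p_{s,p;\R^n}\le c(1+j)^{1-p}$, and here $p>2$.

In both cases $\sum_j\ell_j^{-d}[\phi_j]^p_{s,p;\R^n}<\infty$. Let
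\[
g(x)\coloneqq\sum_j\sum_{Q\in\mathcal Q_j}\big(\phi_j(x-z_Q^+)-\phi_j(x-z_Q^-)\big).
\]
Since $g=\pm1$ on $U^\pm$, the $q$-phase does not contribute to $\E(g)$. So $\E(g)\le c$ with $c$ independent of $\lambda$. The minimizer $u$ of Lemma~\ref{lem.min} satisfies $|u|\le1$ and $\E(u)\le c$.

\textit{Step 2: $u$ is discontinuous.}
Let $m_j^\pm$ be the arithmetic mean of the numbers $(u)_{B_Q^\pm}$, $Q\in\mathcal Q_j$. Then $m_0^\pm=\pm1$. If $Q'$ is a child of $Q\in\mathcal Q_j$, then $a\ge\lambda\delta_{j+1}^\alpha$ and $|x-y|\le\sqrt n\,\ell_j$ on $B_{Q'}^\pm\times B_Q^\pm$. All cubes have the same number of children, so Jensen's inequality gives
\[
|m_{j+1}^\pm-m_j^\pm|^q\le\frac c\lambda\,\ell_j^d\,\delta_j^{-2n-\alpha}\ell_j^{n+tq}\,\E(u)\le\frac c\lambda\,\ell_j^\xi.
\]
Fix $\lambda$ so large that $\sum_j|m_{j+1}^\pm-m_j^\pm|\le\frac12$. Then $m_j^+-m_j^-\ge1$ for all $j$. Hence each $\mathcal Q_j$ contains a cube on which the essential oscillation of $u$ is at least $1$. For $j\ge1$ these cubes lie in a fixed compact subset of $\Omega$, and their diameters tend to zero. Thus no representative of $u$ is continuous in $\Omega$.
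\end{proof}

\subsection{Proof of Theorem~\ref{thm.hol}}
Clearly (b) implies (a).

Suppose that (c) fails, so that $sp\le n$. If $tq>sp+\alpha$, Proposition~\ref{prop.disc} shows that (a) fails. Otherwise both inequalities in \eqref{two} fail. Then \eqref{sharp} fails at $d=1$, and (a) fails by Theorem~\ref{thm.bdd}(ii).

Finally, assume (c). If $sp>n$, the fractional Morrey embedding \cite[Theorem 8.2]{DPV} gives (b) with $\gamma=s-n/p$. Otherwise \eqref{sharp} holds by Lemma~\ref{lem.red}. By Theorem~\ref{thm.bdd}(i), $u$ is locally bounded, and by Theorem~\ref{thm.BOS} it is continuous. Every point of $\Omega$ therefore lies in a ball $\Omega'\Subset\Omega$ on which the oscillation of $u$ is at most $1$. The function $u-\sup_{\Omega'}u+1$ is a weak solution in the same class, and its $L^\infty(\Omega')$-norm equals $1$. Applying Theorem~\ref{thm.BOS} to it gives an exponent $\gamma$ that does not depend on $u$. \qed

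\end{document}
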